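\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chis}[1]{\chi_s'(#1)}

\begin{document}

\title{\textbf{One equation for strong edge colorings and covers of odd graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring is strong if its color classes are induced
matchings. Lu\v{z}ar, M\'a\v{c}ajov\'a, \v{S}koviera, and Sot\'ak
proved that the $k$-regular graphs having such a coloring with
$2k-1$ colors are exactly the covers of the Kneser graph
$K(2k-1,k-1)$. We obtain both implications from a single equation,
with no auxiliary lemmas. We also give a short explicit
construction for their principal application, the existence of
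bipartite cubic graphs of large girth that need six colors.
\end{abstract}

\section{Introduction}

An edge coloring of a graph $G$ is \textit{strong} if two edges of
the same color never share a vertex and are never joined by a third
edge. The \textit{strong chromatic index} $\chis{G}$ is the least
number of colors in such a coloring. Much of the work on this
parameter stems from the conjecture of Erd\H{o}s and
Ne\v{s}et\v{r}il~\cite{Erd88} that
$\chis{G}\le\frac54\Delta(G)^2$; see~\cite{Dav26} for recent
progress. This note concerns the other extreme, where very few
colors suffice. Faudree et al.~\cite{Fau90} expected this to happen
in the following situation.

\begin{conjecture}[Faudree, Schelp, Gy\'arf\'as, Tuza, 1990]\label{conj}
Every bipartite graph $G$ of maximum degree $3$ and sufficiently
large girth satisfies $\chis{G}\le5$.
\end{conjecture}

The conjecture was refuted by Lu\v{z}ar et al.~\cite{LMSS}. Their
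main theorem states that a $k$-regular graph has strong chromatic
index $2k-1$ precisely when it covers the odd graph $K(2k-1,k-1)$.
It has since been applied to an anti-Ramsey problem by Li et
al.~\cite{LNX}. The projection in~\cite{LMSS} sends each vertex to
the set of colors missing at it. The same map had been used by
Akbari et al.~\cite[Section~3]{Akb19} for partitions into
dominating induced matchings, and their argument in effect proves
the forward implication. For $k=3$, the passage between
$5$-edge-colorings and the Petersen graph goes back to
Jaeger~\cite{Jae85}.

The counterexamples in~\cite{LMSS} have order a power of $2$ and
come from iterating a girth-doubling theorem of Exoo and
Jajcay~\cite{EJ11}. Cranston~\cite{Cra21} later gave an elementary
construction for every degree, based on an edge-switching argument
of Erd\H{o}s--Sachs type.

Our purpose is to simplify the proofs of both results. In
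Theorem~\ref{thm:main} we use the map of~\cite{Akb19,LMSS} in
complemented form. The condition that a coloring be strong and the
adjacency rule of the odd graph then become the same equation, and
one observation about it gives both implications. The exchange of
elements used for surjectivity appears already in~\cite{Akb19}. In
Theorem~\ref{thm:girth} we keep from~\cite{LMSS} the idea of making
the order a power of $2$, but define the graph by one formula. It
is a Cayley graph based on the classical substitution
$x\mapsto1+x$ of Magnus~\cite{Mag35}. Obtaining large girth from
groups without short relations is also a familiar idea, see
Margulis~\cite{Mar82}. None of the cited results is used in the
proofs.

Section~\ref{sec:corr} records the resulting correspondence between
colorings and coverings, and Section~\ref{sec:concl} compares the
proofs with the earlier ones.

\section{Main results}\label{sec:main}

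Graphs are finite, simple, and nonempty, and $k\ge2$. A graph $G$
\textit{covers} a graph $H$ if there is a surjection
$f\colon V(G)\to V(H)$, called a \textit{covering projection}, that
maps the neighborhood $N(u)$ of each vertex $u$ bijectively onto
$N(f(u))$.

Let $C=\{1,\ldots,2k-1\}$. The \textit{Kneser graph}
$K=K(2k-1,k-1)$ is the disjointness graph of the $(k-1)$-subsets of
$C$. We name each vertex by its complement. Thus the vertices of
$K$ are the $k$-subsets of $C$, and two are adjacent when their
union is $C$, that is, when they have exactly one common element. A
vertex $A$ therefore has one neighbor for each $c\in A$, namely
\[
   A_c=(C\setminus A)\cup\{c\},
\]
the unique $k$-set that meets $A$ in $\{c\}$.

The \textit{palette} of a vertex in an edge coloring is the set of
colors on its edges. By definition, an edge coloring $\sigma$ with
palettes $f(v)$ is strong if and only if it is proper and
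\begin{equation}\label{eq:key}
   f(u)\cap f(v)=\{\sigma(uv)\}\qquad\text{for every edge }uv.
\end{equation}
In a $k$-regular graph this gives $|f(u)\cup f(v)|=2k-1$, so fewer
than $2k-1$ colors never suffice.

\begin{theorem}[\cite{LMSS}]\label{thm:main}
A $k$-regular graph $G$ satisfies $\chis{G}=2k-1$ if and only if it
covers $K(2k-1,k-1)$.
\end{theorem}

\begin{proof}
For arbitrary maps $\sigma\colon E(G)\to C$ and
$f\colon V(G)\to V(K)$, equation~\eqref{eq:key} says that
$f(v)=f(u)_{\sigma(uv)}$ whenever $v\in N(u)$. Now
$c\mapsto f(u)_c$ is a bijection from the set $f(u)$ onto
$N(f(u))$. Hence, when \eqref{eq:key} holds, the following are
equivalent at every vertex $u$:
\begin{itemize}
\item[(a)] $\sigma$ maps the edges at $u$ bijectively onto the set
$f(u)$;
\item[(b)] $f$ maps $N(u)$ bijectively onto $N(f(u))$.
\end{itemize}

Given a covering projection $f$, define $\sigma$ by~\eqref{eq:key}.
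Then (b) gives (a), so $\sigma$ is proper with palettes $f(u)$, and
it is strong by~\eqref{eq:key}.

Given a strong coloring $\sigma\colon E(G)\to C$, let $f(u)$ be the
palette of $u$. Then \eqref{eq:key} and (a) hold, and hence so
does~(b). If $A$ is in the image of $f$, then by (b) so is
$(A_c)_d=(A\setminus\{c\})\cup\{d\}$ for all $c\in A$ and
$d\in C\setminus A$. Such exchanges lead from $A$ to every
$k$-subset of $C$, so $f$ is surjective.
\end{proof}

For $k=3$ the theorem identifies the strongly $5$-edge-colorable
cubic graphs as the covers of the Petersen graph $K(5,2)$. To reach
Conjecture~\ref{conj} we need the following consequence, known
from~\cite{Akb19}.

\begin{corollary}\label{cor:div}
If $G$ is $k$-regular and $\chis{G}=2k-1$, then the order of $G$ is
divisible by $\binom{2k-1}{k}$, and hence by $2k-1$.
\end{corollary}

\begin{proof}
In the notation above, the edges of color $c\in A$ match
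$f^{-1}(A)$ with $f^{-1}(A_c)$. The same exchanges therefore show
that all $\binom{2k-1}{k}$ fibers of $f$ have equal size. The last
claim holds because $k\binom{2k-1}{k}=(2k-1)\binom{2k-2}{k-1}$ and
$k$ is coprime to $2k-1$.
\end{proof}

The case $k=3$ of the next theorem, due to~\cite{LMSS}, disproves
Conjecture~\ref{conj}. The general case is due to~\cite{Cra21}.

\begin{theorem}\label{thm:girth}
For all $k\ge2$ and $g\ge3$ there is a bipartite $k$-regular graph
$G$ of girth at least $g$ with $\chis{G}\ge2k$.
\end{theorem}

\begin{proof}
Let $R$ be the ring of polynomials over $\mathbb{F}_2$ in
noncommuting variables $x_1,\ldots,x_k$, with each $x_i^2$ and each
monomial of degree $g$ set to zero. A basis of $R$ is formed by the
monomials of degree less than $g$ with no two equal consecutive
letters. The vertices of $G$ are the elements $p\in R$ with
constant term $1$, and the neighbors of $p$ are
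\[
   p(1+x_1),\ \ldots,\ p(1+x_k).
\]
Adjacency is symmetric because $(1+x_i)^2=1$. Multiplication by
$1+x_i$ adds $x_i$ to the linear part of $p$. So $G$ is simple and
$k$-regular, and the parity of the number of linear terms gives a
bipartition.

A cycle of length $m<g$ through $p$ would give
\[
   p(1+x_{i_1})\cdots(1+x_{i_m})=p
\]
with consecutive indices distinct. Since $(p-1)^g=0$, the element
$p$ is invertible, and so $(1+x_{i_1})\cdots(1+x_{i_m})=1$. But
this product contains the basis monomial $x_{i_1}\cdots x_{i_m}$
with coefficient $1$, a contradiction.

Finally, the order $|R|/2$ of $G$ is a power of $2$, so
Corollary~\ref{cor:div} rules out $\chis{G}=2k-1$.
\end{proof}

\begin{remark}
{\rm These graphs have strong chromatic index exactly $2k$. As in
the cubic case treated in~\cite{LMSS}, a suitable coloring comes
from the cube. Let $p_j$ be the coefficient of $x_j$ in $p$, and
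color the edge joining $p$ to $p(1+x_i)$ with
$\bigl(i,\sum_{j\ne i}p_j\bigr)\in\{1,\ldots,k\}\times\mathbb{F}_2$.
Both ends give the same value, and the coloring is proper. Crossing
this edge changes the second coordinate of each of the other $k-1$
colors in the palette, so \eqref{eq:key} holds.}
\end{remark}

\section{Correspondence between colorings and coverings}\label{sec:corr}

Call two edge colorings of $G$, or two covering projections of $G$
onto $K$, \textit{equivalent} if one is the composition of the
other with an automorphism of $G$. The proof of
Theorem~\ref{thm:main} also yields \cite[Theorem~3.1]{LMSS}, in the
following form.

\begin{corollary}\label{cor:bij}
For a $k$-regular graph $G$, taking palettes is a bijection from
the strong colorings $E(G)\to C$ to the covering projections
$G\to K$. Two colorings are equivalent exactly when their
projections are.
\end{corollary}

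\begin{proof}
The two constructions in the proof of Theorem~\ref{thm:main} are
mutually inverse, since \eqref{eq:key} recovers $\sigma$ from $f$
and (a) recovers $f$ from $\sigma$. Both commute with composition
by an automorphism of $G$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The original proof of Theorem~\ref{thm:main} is already short, and
by Corollary~\ref{cor:bij} every covering projection is a palette
map. The saving is therefore in what has to be checked about that
map. In~\cite{LMSS} the two implications have separate proofs. One
rests on the fact that the canonical coloring of $K$ is strong,
together with a lemma on lifting colorings, proved through rich
edges. The other reduces to connected graphs, checks that the map
is a homomorphism, checks that it is locally injective, and relies
on the connectivity of $K$. Here the equivalence of (a) and (b)
replaces the canonical coloring, the lifting lemma, and both local
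checks. The only remaining step is the exchange, which supplies the
connectivity within the proof.

For Theorem~\ref{thm:girth} the construction itself is different.
It needs neither the voltage lifts and girth-doubling theorem used
in~\cite{LMSS}, nor the induction on the degree, distance
estimates, and edge switches of~\cite{Cra21}. The girth is
certified by one coefficient of one product. The price is size: for
fixed $k\ge3$ our graphs have order doubly exponential in $g$,
whereas Cranston's can be taken of singly exponential order.

\end{document}
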